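\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbK}{{\mathbb K}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ii}{{\mathrm i}}
\let\phi=\varphi

\title{Convergence to periodic solutions\\ in parabolic problems with hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
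We determine the long-time behavior of all solutions of the thermostat problem for the heat equation, with an arbitrary hysteresis gap, for two placements of the sensor. If a rod is heated at one end and observed at the other, then there are finitely many periodic solutions, each has two switchings per period, and every solution converges to one of them. Their number can be arbitrarily large, but exactly one is stable, and it attracts an open dense set of initial data. If the sensor is collocated with the heater, then, in any smooth bounded domain of any dimension, there is exactly one periodic solution and it attracts all solutions.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

A relay with hysteresis is one of the simplest feedback devices, and differential equations containing it have a large literature~\cite{KP,Vis,BS}. For partial differential equations, most of this literature concerns solvability. Much less is known about what the solutions do for large times.

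We study this question for a thermostat. Let $v(x,t)$ be the temperature of a bounded body $Q\subset\bbR^n$. In the simplest version of the model,
$$
v_t=\Delta v\quad(x\in Q),\qquad
\frac{\partial v}{\partial\nu}+\gamma v=K(x)\,\cH(\hat v)(t)\quad(x\in\partial Q).
$$
Here $K$ describes the heater, $\gamma\ge0$, and the reading $\hat v(t)$ of the sensor is a linear functional of $v(\cdot,t)$. The relay $\cH(\hat v)$ equals $1$ until the reading rises to a threshold $\beta$. It then equals $-1$ until the reading falls to a threshold $\alpha<\beta$, and so on.

Models of this kind go back to Kolesov~\cite{Kol} and to Glashoff and Sprekels~\cite{GS1,GS2}. The basic question is whether the temperature settles into a periodic regime. For one-dimensional models, the existence of periodic solutions, and in some cases their number or stability, was studied in~\cite{Kol,Pr,Gri,FJ,KK,EPT}. In particular, Friedman and Jiang~\cite{FJ} obtained a uniqueness result in a class of solutions with two switchings per period. In several dimensions, with $\hat v=\int_Q mv\,dx$, convergence to a periodic solution was proved by Gurevich, J\"ager, and Skubachevskii~\cite{GJS} for constant $m$. Gurevich~\cite{Gur} proved it for nearly constant $m$ and for large $\beta-\alpha$. Gurevich and Tikhomirov~\cite{GT} found all periodic solutions with two switchings per period for $\gamma=0$. They showed that, for small $\beta-\alpha$, several of them may coexist and some may be unstable. Global stability criteria for finite-dimensional relay systems can be found in~\cite{Meg,GMD,Rabi}.

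For small gaps, one has to rule out periodic solutions with many switchings, as well as nonperiodic recurrence. Moreover, the reading may touch a threshold tangentially, so that the Poincar\'e map is discontinuous. We overcome these difficulties, for all attainable thresholds, in two cases.
\begin{enumerate}
\item \emph{Remote sensor.} The main example is the classical one: a rod, homogeneous or not, heated at one end and observed at the other. We prove that every solution converges to one of finitely many periodic solutions, all of which have two switchings per period. Exactly one of them is stable. The initial data that it does not attract lie in a closed set which meets each line of a certain direction in finitely many points (Theorem~\ref{tRemote}).
\item \emph{Collocated sensor.} The main example is $\hat v=\int_{\partial Q}Kv\,dS$, with arbitrary $Q$ and $n$. We prove that there is a unique periodic solution and that it attracts every solution (Theorem~\ref{tColl}).
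\end{enumerate}
We know of no earlier description of all solutions for all thresholds in either case. We claim no novelty for the mere existence of a periodic solution in a rod.

In the first case, we rewrite the heat equation as an infinite cascade of first-order equations and count sign changes along the cascade. The factorization and its variation diminishing property are classical~\cite{HW,Kar}. The use of such a count as a Lyapunov function, and of the associated planar projection, is modeled on the work of Mallet-Paret with Smith~\cite{MPSm} and with Sell~\cite{MPSe} on smooth cyclic feedback systems. Total positivity was applied to discrete-time relay systems in~\cite{TGC}, and a similar hierarchy of slow and fast oscillations is known for scalar relay equations with delay~\cite{FFS}. The theorems of~\cite{MPSm,MPSe} do not cover our feedback, which is discontinuous and has memory. Our main observation is that the count is still nonincreasing and that it drops at suitable simultaneous switchings of two solutions. Comparing a solution with its own time shifts then shows that, on a limit set, the lengths of successive cycles form a monotone sequence. No Poincar\'e map is needed.

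Section~\ref{sSetting} contains the setting, the main theorems, and a compactness lemma. In Sec.~\ref{sLyap}, we construct the Lyapunov function. In Sec.~\ref{sPer}, we assign an index to each periodic solution with two switchings and show that the index determines the solution. The two theorems are proved in Secs.~\ref{sLong} and~\ref{sColl}, respectively.

The first theorem also holds for a heater with inertia (Remark~\ref{rInertia}). We do not treat a sensor at a general interior point of the rod, and we do not estimate rates of convergence.

\section{Setting of the Problem. Main Results}\label{sSetting}

\subsection{Setting of the problem}

Let $Q\subset\bbR^n$, $n\ge1$, be a smooth bounded domain, and write $H^1=H^1(Q)$. Let $\rho,\kappa>0$ be smooth on $\overline Q$, let $\gamma\ge0$ be smooth on $\partial Q$, and let $K\in L_2(\partial Q)$. Fix numbers $\alpha<\beta$ and a bounded linear functional $\phi\mapsto\hat\phi$ on $H^1$. We consider the problem
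\begin{equation}\label{ePDE}
\rho v_t={\rm div}(\kappa\nabla v)\quad(x\in Q),\qquad
\kappa\frac{\partial v}{\partial\nu}+\gamma v=K(x)u(t)\quad(x\in\partial Q),\qquad u=\cH(\hat v),
\end{equation}
with initial data $v|_{t=0}=\phi\in H^1$. The relation $u=\cH(\hat v)$ means the following. The function $u$ takes the values $\pm1$, is right-continuous, and has locally finitely many jumps, at the \emph{switching moments}. It jumps to $-1$ only when $\hat v=\beta$, it jumps to $1$ only when $\hat v=\alpha$, and
\begin{equation}\label{eRelay}
u(t)=1\ \Rightarrow\ \hat v(t)<\beta,\qquad u(t)=-1\ \Rightarrow\ \hat v(t)>\alpha.
\end{equation}
If $\alpha<\hat\phi<\beta$, either value of $u(0)$ may be prescribed. The problem in~\cite{GT} corresponds to $\rho=\kappa=1$, $\gamma=0$, and $\hat\phi=\int_Qm\phi\,dx$.

As in~\cite{Gur,GT}, we use Fourier series. Let $0\le\lambda_0<\lambda_1\le\dots$ be the eigenvalues of $-\rho^{-1}{\rm div}(\kappa\nabla\,\cdot\,)$ with the homogeneous boundary condition. Let $e_j$ be the eigenfunctions, orthonormal in $L_2(\rho\,dx)$, with $e_0>0$. For $\phi=\sum\phi_je_j$, we use the equivalent norm $\|\phi\|^2=\sum(1+\lambda_j)\phi_j^2$ on $H^1$. Set $m_j=\hat e_j$ and $K_j=\int_{\partial Q}Ke_j\,dS$. Both sequences come from bounded functionals on $H^1$, so
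\begin{equation}\label{eSum}
\sum_{j=0}^\infty\frac{m_j^2+K_j^2}{1+\lambda_j}<\infty.
\end{equation}
A \emph{solution} is a continuous $H^1$-valued function $v(t)=\sum v_j(t)e_j$, together with $u=\cH(\hat v)$, such that
\begin{equation}\label{eModes}
\dot v_j=-\lambda_jv_j+K_ju\quad(j\ge0),\qquad \hat v=\sum_{j=0}^\infty m_jv_j.
\end{equation}
This is the weak formulation of~\eqref{ePDE}. Solving from one switching moment to the next gives a unique solution for all $t\ge0$. The estimates in the proof of Lemma~\ref{lCompact} show that the switching moments cannot accumulate.

The response of the sensor to an impulse of the heater and its Laplace transform are
$$
g(t)=\sum_{j=0}^\infty m_jK_je^{-\lambda_jt}\quad(t>0),\qquad G(p)=\sum_{j=0}^\infty\frac{m_jK_j}{p+\lambda_j}.
$$
We set $g(t)=0$ for $t\le0$. The following condition is assumed throughout. It says that the heater is able to drive the reading past both thresholds.

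\begin{condition}\label{cBasic}
We have $m_0K_0>0$. If $\lambda_0>0$, then also $-G(0)<\alpha<\beta<G(0)$.
\end{condition}

\begin{definition}
Periodic solutions are considered for $t\in\bbR$ and are counted up to time shifts. A periodic solution $z$ is \emph{unimodal} if it has exactly two switchings on its minimal period. Its \emph{trajectory} $\Gamma(z)$ is the closure of the set of its states $(z(t),u(t))$ in $H^1\times\{\pm1\}$. A solution \emph{converges to} $z$ if the distance from its state to $\Gamma(z)$ tends to zero. We call $z$ \emph{stable} if, for each neighborhood of $\Gamma(z)$, all solutions starting sufficiently close to $\Gamma(z)$ remain in that neighborhood.
\end{definition}

\subsection{Main results}

\begin{condition}[remote sensor]\label{cRemote}
The eigenvalues $\lambda_j$ with $m_j\ne0$ take infinitely many distinct values $\lambda_0=\mu_0<\mu_1<\dots$, we have $\sum_{j\ge1}\mu_j^{-1}<\infty$, and
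$$
G(p)=\frac{c}{p+\mu_0}\prod_{j=1}^\infty\frac{\mu_j}{p+\mu_j},\qquad c>0.
$$
\end{condition}

\begin{example}
Let $Q=(0,1)$, $K(0)=0$, $K(1)=1$, and $\hat v(t)=v(0,t)$. Let $X(x,p)$ solve $(\kappa X')'=p\rho X$ with $X(0)=1$ and $\kappa(0)X'(0)=\gamma(0)$. Then
$$
1/G(p)=\kappa(1)X'(1,p)+\gamma(1)X(1,p).
$$
This is an entire function of order $1/2$, positive for $p>0$. Its zeros are the points $-\lambda_j$, and they are simple. Also, $m_j=e_j(0)\ne0$ for all $j$. By Hadamard's factorization theorem, Condition~\ref{cRemote} holds for all $\rho$, $\kappa$, and $\gamma$.

The condition also holds for a spherical shell in $\bbR^n$ with radial coefficients, if $K$ is supported on the outer sphere and $\hat v$ is the mean over the inner one. Indeed, the sensor sees only the radial part of $v$, which solves a problem for a rod.
\end{example}

\begin{theorem}\label{tRemote}
Let Conditions~$\ref{cBasic}$ and~$\ref{cRemote}$ hold. Then the following assertions are true.
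\begin{enumerate}
\item There are finitely many periodic solutions, and all of them are unimodal. They have distinct indices in the sense of Definition~$\ref{dIndex}$. We denote them by $z^{(k)}$, $k\in\bbK$, where $k$ is the index and $0\in\bbK\subset\{0,1,2,\dots\}$.
\item Every solution converges to one of the $z^{(k)}$ as $t\to+\infty$.
\item There is a closed set $\cE\subset H^1$ such that every solution with initial data outside $\cE$ converges to $z^{(0)}$, and each line $\{\phi+se_0:s\in\bbR\}$ contains at most $|\bbK|-1$ points of $\cE$.
\item The solution $z^{(0)}$ is stable, and all the other $z^{(k)}$ are unstable.
\item Every nonperiodic solution that is defined and bounded on $\bbR$ converges to some $z^{(k)}$ as $t\to-\infty$ and to some $z^{(l)}$ with $l<k$ as $t\to+\infty$.
\item If $\lambda_0=0$ or $\alpha=-\beta$, then any given $k\ge0$ belongs to $\bbK$ for all sufficiently small $\beta-\alpha$.
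\end{enumerate}
\end{theorem}

For $\gamma=0$, the function $e_0$ is constant. In this case, if we add a constant to any initial temperature, the solution converges to $z^{(0)}$ for all but finitely many values of the constant.

\begin{condition}[collocated sensor]\label{cColl}
We have $m_jK_j\ge0$ for all $j$.
\end{condition}

\begin{example}
Let $Q$ and $K$ be arbitrary. If $\hat v=\int_{\partial Q}Kv\,dS$, then $m_j=K_j$ and Condition~\ref{cColl} holds. This includes a rod observed at its heated end. In the setting of~\cite{GT}, one can take the weight $m\in H^1$ solving $m=\varepsilon\Delta m$ in $Q$ and $\varepsilon\,\partial m/\partial\nu=K$ on $\partial Q$, for any $\varepsilon>0$. Then $m_j=K_j/(1+\varepsilon\lambda_j)$, and $m\ge0$ if $K\ge0$.
\end{example}

\begin{theorem}\label{tColl}
Let Conditions~$\ref{cBasic}$ and~$\ref{cColl}$ hold. Then there is exactly one periodic solution. It is unimodal and stable, and every solution converges to it.
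\end{theorem}

\subsection{Generalized solutions and limit sets}

A limit of solutions may touch a threshold without switching. We therefore enlarge the class of solutions.

\begin{definition}
A \emph{generalized solution} is defined in the same way as a solution, but with nonstrict inequalities in~\eqref{eRelay}. An \emph{entire solution} is a generalized solution that is defined on $\bbR$ and bounded in $H^1$.
\end{definition}

We usually write $v$ for the pair $(v,u)$. If $v$ is entire and $\lambda_j>0$, then
\begin{equation}\label{eEntire}
v_j(t)=K_j\int_0^\infty e^{-\lambda_j\tau}u(t-\tau)\,d\tau.
\end{equation}
If $\lambda_0=0$, then $v_0$ is a bounded primitive of $K_0u$. Hence an entire solution with periodic $u$ is periodic with the same period.

\begin{lemma}\label{lCompact}
Let $\Phi\subset H^1$ be compact. Consider all generalized solutions with initial data in $\Phi$ and all entire solutions. They take values in one compact subset of $H^1$ and are uniformly equicontinuous. There are $\tau_*,\tau^*>0$ such that, for each of them, the switching moments are at least $\tau_*$ apart and every time interval of length $\tau^*$ contains a switching moment.
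\end{lemma}
\begin{proof}
If $\lambda_j>0$, then $|v_j(t)|\le|\phi_j|+|K_j|/\lambda_j$, where the term $|\phi_j|$ is absent for entire solutions. Let $\lambda_0=0$. Then $\hat v-m_0v_0$ is uniformly bounded. Hence there is $C$ such that $|m_0v_0|$ decreases at the rate $m_0K_0$ whenever it exceeds $C$. Thus $v_0$ is uniformly bounded in all cases.

By~\eqref{eSum}, the tails of the series for $\|v(t)\|^2$ are uniformly small, and each $v_j$ is uniformly Lipschitz. This gives compactness and equicontinuity. It also gives $\tau_*$, because $\hat v$ changes by $\beta-\alpha$ between consecutive switchings.

If $u\equiv\pm1$ on $[t,t+\tau]$, then $\hat v(t+\tau)$ tends uniformly to $\pm G(0)$ as $\tau\to\infty$, or to $\pm\infty$ if $\lambda_0=0$. Condition~\ref{cBasic} now gives $\tau^*$.
\end{proof}

We write $v^i\to v$ if $v^i(t)\to v(t)$ in $H^1$ locally uniformly and $u^i\to u$ almost everywhere. Since the switching moments are separated, they then converge too. By Lemma~\ref{lCompact} and the Arzel\`a--Ascoli theorem, any sequence from the family in the lemma has a convergent subsequence, and the limit is a generalized solution. The same holds for sequences $v^i(\cdot+t_i)$ with $t_i\to+\infty$, and then the limit is entire.

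Let $\Omega_+(v)$ be the set of all limits of $v(\cdot+t_i)$ with $t_i\to+\infty$. For entire $v$, define $\Omega_-(v)$ in the same way with $t_i\to-\infty$. These \emph{limit sets} are nonempty, closed, and shift-invariant sets of entire solutions. If $\Omega_\pm(v)$ consists of the shifts of one periodic solution, then $v$ converges to it as $t\to\pm\infty$.

\section{A Discrete Lyapunov Function}\label{sLyap}

In Secs.~\ref{sLyap}--\ref{sLong}, we assume Condition~\ref{cRemote}.

\subsection{Reduction to an infinite cascade}

Set $c_0=c$ and $c_j=\mu_j$ for $j\ge1$. For a generalized solution $v$, define
$$
y_0=\hat v,\qquad y_{j+1}=(\dot y_j+\mu_jy_j)/c_j\quad(j\ge0).
$$
For $j\ge1$, let $g_j$ be the probability density on $[0,\infty)$ with Laplace transform $\prod_{i\ge j}\mu_i/(p+\mu_i)$. It is the density of a sum of independent exponential random variables. Its mean $\sum_{i\ge j}\mu_i^{-1}$ tends to zero as $j\to\infty$. The functions $g$ and $g_j$, extended by zero, belong to $C^\infty(\bbR)$, since their transforms decay faster than any power on vertical lines.

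\begin{lemma}\label{lCascade}
The reading $\hat v$ is infinitely differentiable in the interior of its interval of definition. If this interval contains $[t-\delta,t]$, where $\delta>0$, then
\begin{equation}\label{eTail}
y_j(t)=\int_0^\delta g_j(\tau)u(t-\tau)\,d\tau+\ell_{j,\delta}\big(v(t-\delta)\big),\qquad j\ge1.
\end{equation}
Here $\ell_{j,\delta}$ are linear functionals on $H^1$ with $\|\ell_{j,\delta}\|\le C_\delta e^{-\mu_j\delta/2}$.
\end{lemma}
\begin{proof}
Take $t-\delta$ as the origin of time. By~\eqref{eModes} and~\eqref{eSum},
\begin{equation}\label{eDuhamel}
\hat v(t)=\sum_{i=0}^\infty f_ie^{-\mu_it}+\int_0^tg(\tau)u(t-\tau)\,d\tau,\qquad
f_i=\sum_{\lambda_j=\mu_i}m_jv_j(0),
\end{equation}
and $\sum|f_i|\le C\|v(0)\|$. We have $y_j=P_j(d/dt)\hat v$, where $P_j(p)=\prod_{i<j}(p+\mu_i)/c_i$. This operator maps $g$ to $g_j$ and annihilates $e^{-\mu_it}$ for $i<j$. For the other exponentials, we use
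$$
|P_j(-\mu)|\le c^{-1}(\mu+\mu_0)\prod_{i\ge1}(1+\mu/\mu_i)\le C_\delta e^{\mu\delta/2},\qquad\mu\ge0,
$$
which holds because $\sum\mu_i^{-1}<\infty$.
\end{proof}

Thus $y_j\to u$ away from the switching moments. The sequence $y_0,y_1,\dots$ leads from the sensor to the heater.

\subsection{Sign changes in a cascade}

In this subsection, $\mu_0\ge0$, $c_0>0$, and $c_j=\mu_j>0$ ($j\ge1$) may be arbitrary numbers.

\begin{definition}
Let $h$ be a piecewise continuous function on an open interval, with locally finitely many sign changes. A \emph{cascade with input $h$} is a locally uniformly bounded sequence of smooth functions $w_0,w_1,\dots$ such that
\begin{equation}\label{eCascade}
\dot w_j+\mu_jw_j=c_jw_{j+1}\quad(j\ge0)
\end{equation}
and $w_j\to h$ locally uniformly away from the jumps of $h$. A moment $t$ is \emph{regular} if $h$ is continuous and nonzero at $t$ and all $w_j(t)$ are nonzero. For regular $t$, let $V(t)$ be the number of sign changes in the sequence $w_0(t),w_1(t),\dots$.
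\end{definition}

The number $V(t)$ is finite, and it is odd exactly when $w_0(t)h(t)<0$. On a compact interval where $h$ is continuous and nonzero, all but finitely many moments are regular. Indeed, $w_j$ has no zeros there for large $j$, and the remaining $w_j$ have finitely many by Rolle's theorem.

Let $\Psi$ be the kernel of the operator $\prod_{i=0}^2(d/dt+\mu_i)$. By Rolle's theorem, a nonzero $\psi\in\Psi$ has at most two zeros, counted with multiplicity. Hence one can prescribe the values of $\psi\in\Psi$ at three points, or its value and derivative at one point.

\begin{lemma}\label{lBudan}
Let $t'<t''$ be regular moments of a cascade, and let $S(f)$ denote the number of sign changes of $f$ on $[t',t'']$, zeros being ignored.
\begin{enumerate}
\item For all sufficiently small $\psi\in\Psi$, we have $V(t'')+S(w_0+\psi)\le V(t')+S(h)$.
\item If $w_0$ has a multiple zero in $(t',t'')$, then $V(t'')+S(w_0)+2\le V(t')+S(h)$.
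\end{enumerate}
\end{lemma}
\begin{proof}
1. Adding $\psi$ to $w_0$ gives a cascade with the same input, in which only $w_0,w_1,w_2$ have changed. For small $\psi$, the numbers $V(t')$ and $V(t'')$ remain the same. So it suffices to prove assertion~1 for $\psi=0$.

2. Fix $r\ge1$ and put $w^r_{r+1}=h$. Let $w_0^r,\dots,w_r^r$ solve the first $r+1$ equations~\eqref{eCascade} with $w_j^r(t')=w_j(t')$. Convolution with $\mu_je^{-\mu_jt}$ does not increase the $L_1$-norm. Therefore, for fixed $j$,
\begin{equation}\label{eTrunc}
\max_{[t',t'']}|w_j^r-w_j|\le c_j\|h-w_{r+1}\|_{L_1(t',t'')}\to0\quad\text{as }r\to\infty.
\end{equation}
For $0\le j\le r+1$, consider the ordered family of numbers
$$
\cP_j:\quad w^r_0(t'),\dots,w^r_{j-1}(t'),\quad w^r_j(t)\ \ (t'\le t\le t''),\quad w^r_{j+1}(t''),\dots,w^r_{r+1}(t'').
$$
We claim that $\cP_{j+1}$ has at least as many sign changes as $\cP_j$. Let $w_j^r$ have alternating signs at points $\tau_1<\dots<\tau_l$. The derivative of $e^{\mu_jt}w_j^r$ has the sign of $w^r_{j+1}$. Hence, for $i\ge2$, the function $w_{j+1}^r$ takes the sign of $w_j^r(\tau_i)$ somewhere in $(\tau_{i-1},\tau_i)$. The sign of $w_j^r(\tau_1)$ is taken either by $w_j^r(t')$ or by $w_{j+1}^r$ somewhere in $(t',\tau_1)$. This proves the claim.

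For large $r$, the family $\cP_{r+1}$ has $V(t')+S(h)$ sign changes. By~\eqref{eTrunc}, the lower limit of the number of sign changes in $\cP_0$ is at least $S(w_0)+V(t'')$. Assertion~1 follows.

3. Let $t_*$ be a multiple zero. Choose $S(w_0)+1$ points, beginning with $t'$, at which $w_0$ has alternating signs. Let $\tau$ be the last of them before $t_*$. Take a small $\psi$ with $\psi(t_*)=0$ and $\dot\psi(t_*)w_0(\tau)>0$. Then $w_0+\psi$ has the sign of $-w_0(\tau)$ just before $t_*$ and the sign of $w_0(\tau)$ just after $t_*$. Thus $S(w_0+\psi)\ge S(w_0)+2$, and assertion~2 follows from assertion~1.
\end{proof}

\subsection{Comparison of two solutions}

Let $v^1$ and $v^2$ be generalized solutions. By Lemma~\ref{lCascade}, the differences $w_j=y_j^1-y_j^2$ form a cascade with input $h=u^1-u^2$. At regular moments, we define
$$
N(t)=N(v^1,v^2;t)=\text{the smallest odd integer that is not less than }V(t).
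$$
A \emph{block} is a maximal interval on which $h$ is a nonzero constant. Every block contains regular moments. If a block begins at a moment $a$ other than the initial one, then
\begin{equation}\label{eBlock}
w_0(a)h(a)\le0.
\end{equation}
To see this, let $u^1(a)=1$ and $u^2(a)=-1$. Either $u^1$ switches at $a$, and then $\hat v^1(a)=\alpha\le\hat v^2(a)$, or $u^2$ does, and then $\hat v^1(a)\le\beta=\hat v^2(a)$. If both solutions satisfy~\eqref{eRelay}, then inequality~\eqref{eBlock} is strict.

\begin{lemma}\label{lN}
\begin{enumerate}
\item The function $N$ is nonincreasing on the set of regular moments.
\item Consider the open interval between two consecutive blocks. Suppose that $w_0$ has at least two zeros in it, or that it has one zero in it and $h$ has the same sign on both blocks. Then $N$ is not constant.
\item Let $v^1$ and $v^2$ be solutions on $\bbR$ satisfying~\eqref{eRelay}. If $w_0$ has a multiple zero, and there are blocks both before and after it, then $N$ is not constant.
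\item Let $v^{1,i}\to v^1$ and $v^{2,i}\to v^2$, and let $t$ be regular for $(v^1,v^2)$. Then, for large $i$, the moment $t$ is regular for $(v^{1,i},v^{2,i})$ and $N(v^{1,i},v^{2,i};t)=N(v^1,v^2;t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Within a block, $V$ is nonincreasing by Lemma~\ref{lBudan}. Let $t'<t''$ be regular moments in consecutive blocks, and let the second block begin at $a$. We may assume that $h(t')>0$. Note that $S(h)\in\{0,1\}$.

Suppose that $0\le l\le3$ and that there are points $t'<\tau_1<\dots<\tau_l\le a$ with $(-1)^{i-1}w_0(\tau_i)\ge0$. A small $\psi\in\Psi$ makes all these inequalities strict for $w_0+\psi$. If $V(t')$ is odd, then $w_0(t')<0$ and $S(w_0+\psi)\ge l$. If $V(t')$ is even, then $S(w_0+\psi)\ge l-1$. In both cases, Lemma~\ref{lBudan} gives
\begin{equation}\label{eStep}
V(t'')\le N(t')+S(h)-l.
\end{equation}
We can always take $l=S(h)$: if $S(h)=1$, then $\tau_1=a$ is suitable by~\eqref{eBlock}. This proves assertion~1.

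2. Under the hypothesis of assertion~2, we can take $l=S(h)+2$. If $S(h)=0$, we use one zero and the point $a$. If $S(h)=1$, we use two zeros and the point $a$. Then~\eqref{eStep} yields $N(t'')\le N(t')-2$.

3. Now~\eqref{eBlock} is strict. Choose regular moments $t'$ and $t''$ on the two sides of the multiple zero, with $t'$ so close to the beginning of its block that $w_0(t')h(t')<0$. The values of $w_0$ at $t'$ and at the beginnings of the later blocks show that $S(w_0)\ge S(h)$. By assertion~2 of Lemma~\ref{lBudan}, $V(t'')\le V(t')-2$.

4. For some $\delta>0$ and all large $i$, the input of the $i$th pair equals $h(t)$ on $[t-\delta,t+\delta]$. By~\eqref{eTail}, $w_j^i(t)\to w_j(t)$ uniformly in $j$. It remains to note that $\inf_j|w_j(t)|>0$.
\end{proof}

\section{Unimodal Periodic Solutions}\label{sPer}

\subsection{Response to a periodic input}

As in~\cite{Tsy,GT}, we first prescribe the switching moments and then ask which thresholds produce them. Let $T>0$ be the period and $\theta\in(0,1)$ the fraction of it spent on heating. If $\mu_0=0$, periodicity of $v_0$ forces $\theta=1/2$, and in that case we consider only this value.

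Let $u_\theta$ be the $1$-periodic function equal to $1$ on $[0,\theta)$ and to $-1$ on $[\theta,1)$. Denote its Fourier coefficients by $u_{\theta,l}$. The periodic solution of~\eqref{eModes} with input $u_\theta(t/T)$ has the reading $Y(t/T)$, where
$$
Y(t)=Y(t;\theta,T)=\sum_{l\in\bbZ}G(2\pi\ii l/T)\,u_{\theta,l}\,e^{2\pi\ii lt}.
$$
If $\mu_0=0$, we omit the term $l=0$, and an arbitrary constant may be added to the reading. The function $Y$ is smooth in all its variables. We set
$$
A=Y(0),\qquad B=Y(\theta),\qquad W(t)=Y(t+\theta)-Y(t),\qquad \nu_j=\mu_jT.
$$
For a $1$-periodic function $f$, let $E_jf$ be the $1$-periodic solution $F$ of $\dot F=\nu_j(f-F)$, that is,
$$
E_jf(t)=\int_0^1\frac{\nu_je^{-\nu_j\tau}}{1-e^{-\nu_j}}\,f(t-\tau)\,d\tau.
$$
If $\mu_0=0$, we put $E_0=0$. The identity $-pG'(p)=G(p)\sum_jp/(p+\mu_j)$ gives
\begin{equation}\label{eScale}
T\partial_TY=\sum_{j=0}^\infty(Y-E_jY).
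\end{equation}
The terms of this series and their $t$-derivatives are $O(\mu_j^{-1})$. The same formula holds for $\dot Y$ and $W$.

Let $d=\min(\theta,1-\theta)$. The function $W$ is the first member $w_0$ of a $1$-periodic cascade $(w_j)$ with the rates $\nu_j$. Its input $h=u_\theta(\cdot+\theta)-u_\theta$ equals $2$ on $[-d,0)$, equals $-2$ on $[0,d)$, and vanishes on the rest of the period.

\begin{lemma}\label{lTwoZeros}
Each of the functions $\dot Y,w_0,w_1,\dots$ has exactly two zeros per period, and they are simple.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lBudan} with $t''=t'+1$, so that $V(t'')=V(t')$ and $S(h)=2$. The function $w_0$ has zero mean and a nonzero first Fourier coefficient, so $S(w_0)\ge2$. Hence $S(w_0)=2$ and $w_0$ has no multiple zeros. The same argument applies to the cascade $w_j,w_{j+1},\dots$.

It also applies to $\dot Y$. This function is the first member of a cascade with the rates $\nu_0,\nu_2,\nu_3,\dots$ and the input $\frac{d}{dt}E_1u_\theta=\nu_1(u_\theta-E_1u_\theta)$, which has the sign of $u_\theta$.
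\end{proof}

At a zero of $w_j$, the function $w_{j+1}$ has the sign of $\dot w_j$. So we can number the zeros $\zeta_{j,l}$, $l\in\bbZ$, of $w_j$ in such a way that
$$
(-1)^lw_j>0\ \text{ on }(\zeta_{j,l},\zeta_{j,l+1}),\qquad \zeta_{j+1,l}<\zeta_{j,l}<\zeta_{j+1,l+1}.
$$
This numbering is unique up to a common even shift of $l$. Put $n_j(t)=\max\{l:\zeta_{j,l}\le t\}$. Then $n_{j+1}(t)-n_j(t)\in\{0,1\}$. At a regular moment, this difference equals $1$ exactly when $w_j(t)w_{j+1}(t)<0$.

On any compact subinterval of $(-d,0)$, we have $w_j>0$ for large $j$. Hence $n_j(t)$ is even there and is independent of $t$ and of large $j$. We fix the numbering by making this value zero. Then
\begin{equation}\label{eVn}
V(t)=-n_0(t)\quad\text{for regular }t\in(-d,0).
\end{equation}
We define the \emph{phase lag} by
$$
L=L(\theta,T)=\zeta_{0,0}.
$$
The zeros of $W$ at which $\dot W>0$ are thus the points of $L+\bbZ$. The inequality $w_j(-d/2)>0$ holds for $j\ge j_0$, where $j_0$ can be chosen locally uniformly in $(\theta,T)$. The normalization therefore involves only finitely many functions with simple zeros, and $L$ is smooth.

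\begin{lemma}\label{lLag}
We have $\partial_TL<0$. For fixed $\theta$, we have $L<0$ for large $T$, and $L\to+\infty$ as $T\to0$.
\end{lemma}
\begin{proof}
1. As $\tau$ runs over $(0,1)$, the function $W(L-\tau)$ is first negative and then positive, and it has zero mean. If $\nu_j>0$, the kernel of $E_j$ is strictly decreasing, so $E_jW(L)<0$. By~\eqref{eScale}, $\partial_TW(L)>0$. Since $\dot W(L)>0$, we get $\partial_TL<0$.

2. Let $T\to\infty$. Then $w_j(-d/4)\to2$ uniformly in $j\ge1$. If $\mu_0>0$, then $w_0(-d/4)\to2G(0)$. If $\mu_0=0$, then $w_0/(cT)$ tends to the primitive of $h$ with zero mean, which is positive at $-d/4=-1/8$. In both cases, $V(-d/4)=0$ for large $T$, and~\eqref{eVn} gives $L<0$.

3. Let $\omega=2\pi/T\to\infty$, and let $r$ be the number of $\mu_j$ not exceeding $\omega$. Then $r\to\infty$ and, for $|l|\ge2$,
$$
\left|\frac{G(\ii l\omega)}{G(\ii\omega)}\right|^2=\prod_{j\ge0}\frac{\mu_j^2+\omega^2}{\mu_j^2+l^2\omega^2}\le\left(\frac2{1+l^2}\right)^r.
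$$
Hence a positive multiple of $W$ equals $\sin(2\pi t-\vartheta+{\rm const})+o(1)$ in $C^1$, where $\vartheta=\sum_j\arg(\mu_j+\ii\omega)\to+\infty$. The function $2\pi L-\vartheta$ is continuous in $T$ and converges modulo $2\pi$. It is therefore bounded as $T\to0$.
\end{proof}

By Lemma~\ref{lLag}, for each integer $k\ge0$, the set $\{L=k\}$ is the graph of a smooth function $T=T_k(\theta)$.

\subsection{Admissible parameters and the index}

Consider the sets
$$
\cR=\{(\theta,T):\ \dot Y(0)\le0\le\dot Y(\theta),\ A\le B\},\qquad
\cR_k=\cR\cap\{k-1<L\le k\}.
$$

\begin{lemma}\label{lR}
\begin{enumerate}
\item On $\cR$, we have $Y<B$ on $(0,\theta)$ and $Y>A$ on $(\theta,1)$.
\item The points of $\cR$ with $A=B$ are exactly the points with $L\in\bbZ$. At these points, $\dot Y(0)<0<\dot Y(\theta)$. Each $\cR_k$ is closed in $(0,1)\times(0,\infty)$.
\item If $(\theta,T)\in\cR_k$ and $k\ge0$, then $\{\theta\}\times[T_k(\theta),T]\subset\cR_k$.
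\item On $\cR$, we have $\partial_T(B-A)>0$ if $\theta=1/2$, and $\partial_\theta A\,\partial_TB-\partial_\theta B\,\partial_TA>0$ if $\mu_0>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By Lemma~\ref{lTwoZeros}, $Y$ has one minimum point and one maximum point per period and no other critical points. On $\cR$, the point $0$ lies on the closed descending arc and $\theta$ lies on the closed ascending arc. Since $A\le B$, the point $0$ is not the maximum point and $\theta$ is not the minimum point. Thus $0\le t_{\min}<\theta\le t_{\max}<1$, which gives assertion~1.

2. At a point of $\cR$ with $A=B$, we have $W(0)=0$ and $\dot W(0)\ge0$, so $L\in\bbZ$. Conversely, let $L\in\bbZ$. Then $Y(0)=Y(\theta)$, so $\dot Y(0)$ and $\dot Y(\theta)$ have strictly opposite signs. Since $\dot W(0)>0$, we get $\dot Y(0)<0<\dot Y(\theta)$.

Near a point with $L=k-1$, the inequality $L>k-1$ implies $B-A=W(0)<0$. Hence such a point is not a limit of points of $\cR_k$, and $\cR_k$ is closed.

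3. Since $\cR_k$ is closed, it suffices to show that one can decrease $T$ slightly, without leaving $\cR_k$, at any point of $\cR_k$ with $L<k$. At such a point, $A<B$. If $\dot Y(\theta)=0$, then $\theta$ is the maximum point of $Y$, and~\eqref{eScale} gives
$$
T\partial_T\dot Y(\theta)=-\sum_{j\ge0}\nu_j(Y-E_jY)(\theta)<0.
$$
In the same way, $\dot Y(0)=0$ implies $\partial_T\dot Y(0)>0$. So all the defining inequalities persist when $T$ decreases slightly.

4a. Put $a_j=E_jY(0)-A$ and $b_j=B-E_jY(\theta)$. By~\eqref{eScale},
$$
T\partial_TA=-\sum_ja_j,\qquad T\partial_TB=\sum_jb_j.
$$
Let $\nu_j>0$ and $F=E_jY$. On $(0,\theta)$, we have $\dot F<\nu_j(B-F)$ by assertion~1. Hence
$$
F(\theta)-B<e^{-\nu_j\theta}(F(0)-B)\le e^{-\nu_j\theta}(F(0)-A).
$$
Together with the corresponding estimate on $(\theta,1)$, this gives
\begin{equation}\label{eab}
b_j+e^{-\nu_j\theta}a_j>0,\qquad a_j+e^{-\nu_j(1-\theta)}b_j>0.
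\end{equation}
If $\theta=1/2$, then $Y(t+1/2)=-Y(t)$, so $a_j=b_j$. These numbers are positive by~\eqref{eab} if $\nu_j>0$, and $a_0=b_0=B\ge0$ if $\nu_0=0$. Thus $\partial_T(B-A)>0$.

4b. Let $\mu_0>0$, and put $\chi(t)=T\sum_{l\in\bbZ}g(T(t+l))>0$. Then
$$
Y(t)=2\int_{t-\theta}^t\chi(\tau)\,d\tau-G(0).
$$
Hence $\partial_\theta A=2\chi(-\theta)$, $\partial_\theta B=2\chi(\theta)$, and
$$
\partial_\theta A\,\partial_TB-\partial_\theta B\,\partial_TA=\frac2T\sum_{j\ge0}\big(\chi(-\theta)b_j+\chi(\theta)a_j\big).
$$
For each $j$, the function $g$ is the convolution on $[0,\infty)$ of $e^{-\mu_jt}$ with a nonnegative function. So $e^{\mu_jt}g(t)$ and $e^{\nu_jt}\chi(t)$ are nondecreasing. Combining this with $\dot Y(0)\le0\le\dot Y(\theta)$, we obtain
\begin{equation}\label{echi}
\chi(\theta)\ge\chi(0)\ge e^{-\nu_j\theta}\chi(-\theta),\qquad
\chi(-\theta)\ge\chi(1)\ge e^{-\nu_j(1-\theta)}\chi(\theta).
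\end{equation}
If $a_j\ge0$, the first relations in~\eqref{eab} and~\eqref{echi} show that the $j$th term of the sum is positive. If $a_j<0$, then $b_j>0$, and the second relations show the same.
\end{proof}

Consider a unimodal periodic generalized solution. Its parameters $(\theta,T)$ belong to $\cR$ and satisfy
\begin{equation}\label{eThresholds}
(A,B)=(\alpha,\beta)\quad\text{if }\mu_0>0,\qquad B-A=\beta-\alpha\quad\text{if }\mu_0=0.
\end{equation}
Conversely, by assertion~1 of Lemma~\ref{lR}, each point of $\cR$ satisfying~\eqref{eThresholds} determines one unimodal periodic solution, for which the strict inequalities~\eqref{eRelay} hold. In particular, \emph{every unimodal periodic generalized solution is a solution}.

\begin{definition}\label{dIndex}
The \emph{index} of a unimodal periodic solution is the integer $k$ for which its parameters belong to $\cR_k$.
\end{definition}

Informally, $k$ is the number of full cycles that are on their way from the heater to the sensor.

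\begin{lemma}\label{lIndex}
Let $z$ be a unimodal periodic solution with period $T$ and index $k$. Then $k\ge0$, and $N(z(\cdot+\eta),z;t)=2k+1$ for all $\eta\notin T\bbZ$ and all regular $t$.
\end{lemma}
\begin{proof}
For $\eta\notin T\bbZ$, regular moments exist. The function $N$ is periodic and nonincreasing in $t$, so it is constant. By assertion~4 of Lemma~\ref{lN}, this constant does not depend on $\eta\in(0,T)$.

Take $\eta=\theta T$. After rescaling time, we obtain the cascade with $w_0=W$. We have $W(0)>0$ and $\zeta_{0,-2k}=L-k<0<\zeta_{0,-2k+2}$. Hence $n_0=-2k$ near $0$, and~\eqref{eVn} gives $V=2k$ at regular moments just before $0$.
\end{proof}

\subsection{Uniqueness for a given index}

\begin{lemma}\label{lNested}
Let $z^1$ and $z^2$ be different unimodal periodic solutions with the same thresholds. Then the range of one of the readings $\hat z^1,\hat z^2$ lies in the interior of the range of the other.
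\end{lemma}
\begin{proof}
For any time shifts of the two solutions, we have $h\not\equiv0$. There are arbitrarily large positive and negative times that are arbitrarily close to multiples of both periods. Hence there are blocks arbitrarily far in both directions, and $N$ is constant by assertions~1 and~4 of Lemma~\ref{lN}. By assertion~3 of that lemma, $w_0$ has no multiple zeros. Since the shifts are arbitrary, the closed plane curves $(\hat z^i,d\hat z^i/dt)$, $i=1,2$, are disjoint.

The upper half of each curve is the graph of a continuous function on the range of $\hat z^i$. This function is positive inside the range and vanishes at its ends. Both ranges contain $[\alpha,\beta]$. If the conclusion failed, the two graphs would meet by the intermediate value theorem.
\end{proof}

\begin{theorem}\label{tUnique}
For each $k\ge0$, there is at most one unimodal periodic solution of index $k$, and only finitely many indices occur. If $\mu_0=0$ or $\alpha=-\beta$, then any given index occurs for all sufficiently small $\beta-\alpha$.
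\end{theorem}
\begin{proof}
1. By Lemma~\ref{lCompact}, the parameters of all unimodal periodic solutions lie in a compact set. The function $L$ is bounded there, so finitely many indices occur.

Let $\theta=1/2$, so that $A=-B$. By Lemma~\ref{lR}, the points of $\cR_k$ with this $\theta$ form a nondegenerate interval beginning at $T_k(1/2)$. On this interval, $B-A$ increases strictly from zero. This proves the last assertion of the theorem, and also uniqueness for $\mu_0=0$.

2. Let $\mu_0>0$. By Lemma~\ref{lR}, the map $\Lambda=(A,B)$ is a local diffeomorphism near each point of $\cR$. For a point $P=(\theta,T)$, denote by $I(P)$ the range of $Y(\cdot;P)$.

Suppose that two different points of $\cR_k$ are mapped to $(\alpha,\beta)$. By Lemma~\ref{lNested}, one of them, $(\theta',T')$, has the smaller range. Put $P'(T)=(\theta',T)$ for $T_k(\theta')\le T\le T'$. This segment lies in $\cR_k$, and $A<B$ on it except at its lower end. Let $\cT$ be the set of those $T\in(T_k(\theta'),T']$ for which there is $P\in\cR_k$ with
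\begin{equation}\label{eOuter}
\Lambda(P)=\Lambda(P'(T)),\qquad I(P'(T))\subset{\rm int}\,I(P).
\end{equation}
Then $T'\in\cT$. For $P$ as in~\eqref{eOuter}, the numbers $A<B$ are not extreme values of $Y(\cdot;P)$. So $P$ is an interior point of $\cR_k$. By the inverse function theorem, $\cT$ is open in $(T_k(\theta'),T']$.

3. We claim that all points $P$ satisfying~\eqref{eOuter} lie in a compact subset of $(0,1)\times(0,\infty)$. Let $z$ be the corresponding periodic solution and $s$ the length of its heating interval. Then $B\ge G(0)-2\int_s^\infty g\,dt$. On the closed segment $P'(\cdot)$, the difference $G(0)-B$ has a positive lower bound. Hence $s$ is bounded above.

Next, $|d\hat z/dt|=|cy_1-\mu_0y_0|\le2c$. During the heating interval, $\hat z$ rises from its minimum to $B$. This rise is at least $B-\min I(P'(T))$, which has a positive lower bound on the closed segment by assertion~1 of Lemma~\ref{lR}. Hence $s$ is bounded away from zero. The cooling interval is treated in the same way, and the claim follows.

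4. Let $T_*=\inf\cT$. Passing to the limit in~\eqref{eOuter}, we find $P_*\in\cR_k$ with
$$
\Lambda(P_*)=\Lambda(P'(T_*)),\qquad I(P'(T_*))\subset I(P_*).
$$
Since $\Lambda$ is injective near $P'(T_*)$, we have $P_*\ne P'(T_*)$.

If $T_*>T_k(\theta')$, we apply Lemma~\ref{lNested} with the thresholds $\Lambda(P_*)$ and get $T_*\in\cT$. This contradicts the openness of $\cT$. If $T_*=T_k(\theta')$, then $A=B$ at both points, so both lie on the graph of $T_k$. But $\Lambda$ maps this graph into the diagonal continuously and locally injectively, hence injectively. This is again a contradiction.
\end{proof}

\section{Long-Time Behavior for a Remote Sensor}\label{sLong}

\subsection{Limit sets}

For a generalized solution $v$ and $\eta>0$, we write $N_\eta(v;t)=N(v(\cdot+\eta),v;t)$. If there are no regular moments, we regard this function as constant.

\begin{lemma}\label{lMonotone}
Let $v$ be an entire solution with switching moments $t_n$, $n\in\bbZ$. Suppose that $N_\eta(v;\cdot)$ is constant for each $\eta>0$. Then the cycle lengths $s_n=t_{n+2}-t_n$ form a monotone sequence. Moreover, $\Omega_\pm(v)$ contains a unimodal periodic solution with period $\lim_{n\to\pm\infty}s_n$.
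\end{lemma}
\begin{proof}
Suppose that the sequence is not monotone. Then there are $p\le q$ and $\eta>0$ such that $s_p=\dots=s_q=\eta$, while $s_{p-1}-\eta$ and $s_{q+1}-\eta$ are nonzero and have the same sign $\sigma$.

Let $u=(-1)^n$ on $[t_n,t_{n+1})$. Then $u(\cdot+\eta)=(-1)^n$ on $[t_n',t_{n+1}')$, where $t_n'=t_n+s_n-\eta$. The input $h=u(\cdot+\eta)-u$ vanishes on the interval
$$
\big(\max(t_{p-1},t_{p-1}'),\ \min(t_{q+1},t_{q+1}')\big),
$$
and this interval is adjacent to a block on each side. The sign of $h$ is $\sigma(-1)^p$ on the left block and $\sigma(-1)^q$ on the right one. At $t_p,\dots,t_q$, the two solutions switch in the same direction, so $w_0=0$ at these moments. Both for $p=q$ and for $p<q$, assertion~2 of Lemma~\ref{lN} shows that $N_\eta(v;\cdot)$ is not constant. This is a contradiction.

By Lemma~\ref{lCompact}, the monotone sequence $s_n$ has finite positive limits as $n\to\pm\infty$. Any limit of the shifts $v(\cdot+t_{2n})$ has all its cycle lengths equal to the corresponding limit. It is therefore a unimodal periodic solution.
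\end{proof}

\begin{lemma}\label{lLimit}
Let $\Omega=\Omega_+(v)$ for a generalized solution $v$, or $\Omega=\Omega_-(v)$ for an entire solution $v$. Then $\Omega$ consists of the shifts of one unimodal periodic solution $z$. If $z$ has index $k$ and $\eta$ is not a multiple of its period, then $N_\eta(v;t)=2k+1$ for all regular $t$ near $+\infty$ or $-\infty$, respectively, and such $t$ exist.
\end{lemma}
\begin{proof}
1. Fix $\eta>0$. Let $\tilde v=\lim v(\cdot+\tau_i)\in\Omega$, and let $t$ be regular for $(\tilde v(\cdot+\eta),\tilde v)$. By assertion~4 of Lemma~\ref{lN}, $N_\eta(v;t+\tau_i)=N_\eta(\tilde v;t)$ for large $i$. The function $N_\eta(v;\cdot)$ is monotone, so it equals $N_\eta(\tilde v;t)$ at all regular moments near the corresponding infinity. Thus $N_\eta(\tilde v;t)$ depends neither on $t$ nor on $\tilde v\in\Omega$.

2. Take $\eta=\tau_*$ from Lemma~\ref{lCompact}, which is less than every period. By step~1 and Lemma~\ref{lIndex}, all unimodal periodic solutions in $\Omega$ have the same index. By Theorem~\ref{tUnique}, they coincide up to shifts.

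3. Let $\tilde v\in\Omega$. By step~1, Lemma~\ref{lMonotone} applies to $\tilde v$. Since $\Omega_\pm(\tilde v)\subset\Omega$, step~2 shows that the monotone sequence of its cycle lengths has equal limits at $\pm\infty$. So this sequence is constant, and $\tilde v$ is a unimodal periodic solution. The first assertion now follows from step~2, and the second from step~1 and Lemma~\ref{lIndex}.
\end{proof}

\subsection{Proof of Theorem~\ref{tRemote}}

1. \emph{Convergence.} By Lemma~\ref{lLimit}, every generalized solution converges to a unimodal periodic solution. A periodic solution belongs to its own limit set, so it is unimodal. Together with Theorem~\ref{tUnique}, this proves assertions 1, 2, and~6, except for the inclusion $0\in\bbK$, which is proved in step~3.

Fix $\eta_0>0$ less than all the periods. Since $N$ is nonincreasing and $N\ge1$, Lemma~\ref{lLimit} shows that, for any generalized solution $v$,
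\begin{equation}\label{eSlow}
\text{the limit of $v$ has index $0$}\quad\Longleftrightarrow\quad N_{\eta_0}(v;t)=1\ \text{for some regular }t.
\end{equation}

2. \emph{Entire solutions.} Let $v$ be entire. By Lemma~\ref{lLimit}, it converges to some $z^{(k)}$ as $t\to-\infty$ and to some $z^{(l)}$ as $t\to+\infty$. The monotonicity of $N_{\eta_0}$ gives $l\le k$.

Let $l=k$. Then $N_\eta(v;\cdot)$ is constant whenever $\eta$ is not a multiple of the period of $z^{(k)}$. By assertion~4 of Lemma~\ref{lN}, it is constant for the remaining $\eta$ too. By Lemma~\ref{lMonotone}, the cycle lengths of $v$ are monotone and have equal limits at $\pm\infty$. Hence $v$ is periodic. This proves assertion~5, for all entire solutions.

3. \emph{The exceptional set.} Let $\cE$ be the set of all $\phi$ from which some generalized solution converges to a periodic solution of nonzero index.

3a. Let $\phi^i\in\cE$ and $\phi^i\to\phi$. A subsequence of the corresponding generalized solutions $v^i$ converges to a generalized solution $v$ with $v(0)=\phi$. If $v$ satisfied the right-hand side of~\eqref{eSlow}, then so would $v^i$ for large $i$. Hence $\phi\in\cE$, and $\cE$ is closed.

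3b. Let generalized solutions $v^1$ and $v^2$ converge to the same $z^{(k)}$, and let $v^1(0)-v^2(0)=se_0$ with $s\ne0$. We claim that $k=0$. By~\eqref{eDuhamel},
$$
w_0(t)=sm_0e^{-\mu_0t}+\int_0^tg(\tau)h(t-\tau)\,d\tau,\qquad
w_j(t)=\int_0^tg_j(\tau)h(t-\tau)\,d\tau\quad(j\ge1).
$$
We have $h\not\equiv0$, since otherwise $w_0$ could not vanish at the common switching moments. Let $t_0>0$ be a regular moment in the first block. All $w_j(t_0)$ with $j\ge1$ have the sign of $h(t_0)$, so $N(v^1,v^2;t_0)=1$. By assertions~4 and~1 of Lemma~\ref{lN}, for all small $\eta>0$,
\begin{equation}\label{eOne}
N(v^1(\cdot+\eta),v^2;t)=1\quad\text{for all regular }t\ge t_0.
\end{equation}
Choose $\tau_i\to+\infty$ such that $v^1(\cdot+\tau_i)\to z^{(k)}(\cdot+\sigma_1)$ and $v^2(\cdot+\tau_i)\to z^{(k)}(\cdot+\sigma_2)$. Then choose a small $\eta$ such that $\sigma_1+\eta-\sigma_2$ is not a multiple of the period. Passing to the limit in~\eqref{eOne} and using Lemma~\ref{lIndex}, we get $2k+1=1$.

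Thus each nonzero index accounts for at most one point of $\cE$ on a line with direction $e_0$. In particular, $\cE\ne H^1$, so $0\in\bbK$. This completes the proof of assertions 1 and~3.

4. \emph{Instability.} Different periodic solutions have disjoint compact trajectories, by uniqueness for the initial value problem. The complement of $\cE$ is dense by step~3. So there are solutions that start arbitrarily close to $\Gamma(z^{(k)})$ and converge to $z^{(0)}$. Hence $z^{(k)}$ is unstable for $k\ne0$.

5. \emph{Stability.} Let $v^i$ be solutions whose initial states approach $\Gamma=\Gamma(z^{(0)})$, and let $\tau_i\ge0$ be arbitrary. It suffices to show that the states $(v^i(\tau_i),u^i(\tau_i))$ approach $\Gamma$ along a subsequence.

We may assume that $v^i\to v$. The generalized solution $v$ starts on $\Gamma$, so it can be continued to $t<0$ by a shift of $z^{(0)}$. By step~2, the resulting entire solution is periodic, and so it is that shift of $z^{(0)}$. This settles the case of bounded $\tau_i$.

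Let $\tau_i\to\infty$ and $v^i(\cdot+\tau_i)\to\tilde v$. Since $v^i\to v$, there is $t_0$ such that $N_{\eta_0}(v^i;t)=1$ for all large $i$ and all regular $t\ge t_0$. Hence $N_{\eta_0}(\tilde v;\cdot)\equiv1$. By Lemma~\ref{lLimit}, $\tilde v$ converges to $z^{(0)}$ as $t\to-\infty$. By step~2, it is a shift of $z^{(0)}$. This proves assertion~4. \qed

\begin{remark}\label{rInertia}
Following~\cite{GS1,GS2,Pr}, one may replace $u$ in the boundary condition by a function $U$ satisfying $a\dot U+U=\cH(\hat v)$, where $a>0$. Theorem~\ref{tRemote} then holds in the phase space $H^1\times\bbR$ of pairs $(v,U)$, with the direction $(e_0,0)$ in assertion~3.

Indeed, $G$ is multiplied by $(1+ap)^{-1}$, so we insert $1/a$ into the sequence $(\mu_j)$ after $\mu_0$. The operator $1+a\,d/dt$ turns the contribution of the initial state to the reading into a series $\sum f_ie^{-\mu_it}$ over the original exponents, with $\sum|f_i|/(1+\mu_i)\le C(\|v(0)\|+|U(0)|)$. Hence Lemma~\ref{lCascade} remains true. So does Lemma~\ref{lCompact}, because $U$ is bounded. The subsequent proofs do not use that the $\mu_j$ are ordered or distinct.
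\end{remark}

\section{Long-Time Behavior for a Collocated Sensor}\label{sColl}

We now assume Condition~\ref{cColl} instead of Condition~\ref{cRemote}. We compare two solutions at equal readings rather than at equal times. Their difference then satisfies the forward equation of a Markov chain, and the usual $\ell_1$-contraction argument for such chains applies.

\begin{proof}[Proof of Theorem~\ref{tColl}]
1. Let $v$ be an entire solution. Put $r_j=m_jK_j\ge0$ and $p_j=m_jv_j$. Then
$$
\dot p_j=-\lambda_jp_j+r_ju,\qquad\hat v=\sum_jp_j,
$$
and $\lambda_j|p_j|\le r_j$ by~\eqref{eEntire}. On a heating interval $(t_n,t_{n+1})$, we therefore have
\begin{equation}\label{eSpeed}
0\le\dot p_j(t)\le2r_je^{-\lambda_j(t-t_n)}.
\end{equation}
Moreover, $\dot p_0\ge b$ on this interval, where $b>0$ does not depend on $v$ or $n$. This is clear if $\lambda_0=0$. If $\lambda_0>0$, it follows from Lemma~\ref{lCompact} and the formula
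$$
\dot p_0(t)=r_0\lambda_0\int_0^\infty e^{-\lambda_0\tau}\big(1-u(t-\tau)\big)\,d\tau.
$$
By~\eqref{eSum} and~\eqref{eSpeed}, the series $a=d\hat v/dt=\sum\dot p_j$ converges locally uniformly, and $a\ge b$. So we can use $y=\hat v\in[\alpha,\beta]$ as the independent variable on the heating interval.

By equicontinuity, $t-t_n$ is bounded away from zero when $y\ge(\alpha+\beta)/2$. Hence $a\le C$ for these $y$, with $C$ independent of $v$ and $n$.

2. Take a heating interval of another entire solution, and mark the corresponding quantities by a tilde. As functions of $y$, put
$$
d_j=p_j-\tilde p_j,\qquad \pi_j=\frac{d\tilde p_j}{dy}\ge0,\qquad D=\sum_j|d_j|.
$$
Then $\sum d_j=0$, $\sum\pi_j=1$, and $\tilde a-a=\sum\lambda_id_i$. Therefore,
$$
a\,\frac{d}{dy}d_j=(r_j-\lambda_jp_j)-a\pi_j=-\lambda_jd_j+\pi_j\sum_i\lambda_id_i.
$$
The function $D$ is continuous on $[\alpha,\beta]$. By~\eqref{eSpeed}, it is locally Lipschitz in $(\alpha,\beta)$ and can be differentiated termwise almost everywhere. Put
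$$
M_\pm=\sum_{\pm d_j>0}\lambda_j|d_j|,\qquad\sigma=\sum_j\pi_j\,{\rm sign}\,d_j\in[-1,1].
$$
Then
$$
a\,\frac{dD}{dy}=-(1-\sigma)M_+-(1+\sigma)M_-.
$$
If $d_0\ge0$, then $1+\sigma\ge\pi_0$ and $M_-\ge\lambda_1D/2$. If $d_0\le0$, then $1-\sigma\ge\pi_0$ and $M_+\ge\lambda_1D/2$. In both cases,
$$
\frac{dD}{dy}\le-\frac{\lambda_1\pi_0}{2a}\,D\le-\frac{\lambda_1b}{2a\tilde a}\,D.
$$
By step~1, it follows that
\begin{equation}\label{eContract}
D(\beta)\le qD(\alpha),\qquad q=\exp\left(-\frac{\lambda_1b(\beta-\alpha)}{4C^2}\right)<1.
\end{equation}
Changing the signs of $v$ and $u$ gives the same contraction on cooling intervals, after adjusting $b$ and $C$.

3. Number the switching moments $t_n$ and $\tilde t_n$ of the two solutions so that heating begins at even $n$. The numbers
$$
D_n=\sum_j|p_j(t_n)-\tilde p_j(\tilde t_n)|,\qquad n\in\bbZ,
$$
are bounded by~\eqref{eSum}, and $D_{n+1}\le qD_n$ by~\eqref{eContract}. Hence $D_n=0$ for all $n$.

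Since $\hat v$ is strictly monotone between switchings, the values $p_j(t_n)$ determine $t_{n+1}-t_n$. So $\tilde u$ is a shift of $u$. By~\eqref{eEntire} and the relation $v_0=p_0/m_0$, the solution $\tilde v$ is the same shift of $v$. Taking $\tilde v=v$ and $\tilde t_n=t_{n+2}$, we see that $v$ is periodic and unimodal. It satisfies~\eqref{eRelay}, again by the strict monotonicity of $\hat v$.

4. Limit sets are nonempty, so entire solutions exist. By step~3, they are the shifts of one unimodal periodic solution $z$. Hence $z$ is the only periodic solution, and every solution converges to it.

To prove stability, let the initial states of solutions $v^i$ approach $\Gamma(z)$. Any limit of $v^i$ starts on $\Gamma(z)$ and so extends to an entire solution. Any limit of $v^i(\cdot+\tau_i)$ with $\tau_i\to\infty$ is entire as well. All these limits are shifts of $z$. Therefore, the states of $v^i$ approach $\Gamma(z)$ uniformly in $t\ge0$.
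\end{proof}

\end{document}
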